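\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\ind}{\mathbf{1}}
\begin{document}

\title{Tiles with a Bounded Number of Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Gruslys, Leader and Tan, every finite set of integers tiles $\Z^d$ for some $d$. Cambie asked whether $d$ can be bounded in terms of the number of holes of the set alone, whatever its size and diameter. We answer this question in the affirmative. In fact we prove that for each $n$ there is $d$ such that every union of $n$ bounded intervals $[a_i,b_i)$ with arbitrary real endpoints tiles $\R^d$. The tilings come from a group homomorphism $\R^k\to\R$ that turns differently dilated copies of the tile into congruent ones. The required combination of dilated copies is obtained by solving a functional equation over a non-Archimedean ordered field. No such bound holds for two-dimensional tiles.
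\end{abstract}

\section{Introduction}

A finite set of integers need not tile the line, but it may tile a space of higher dimension, where its holes can be filled by copies running in other directions. For example, $\{0,1,3,4\}$ does not tile $\Z$, while it tiles $\Z^2$. This paper is concerned with how many dimensions are needed.

We begin with the terminology. A \emph{tile} in $\Z$ is a finite non-empty set $V\subset\Z$. It has \emph{genus} $g$ if it has $g$ holes, that is, if it consists of $g+1$ maximal runs of consecutive integers. An \emph{$n$-interval set} is a subset of $\R$ of the form
\[
T=[a_1,b_1)\cup\dots\cup[a_n,b_n),\qquad a_1<b_1<a_2<\dots<a_n<b_n,
\]
and its \emph{length} is $\sum_i(b_i-a_i)$. We write $\lambda T+\tau=\{\lambda t+\tau;\ t\in T\}$. The indicator function of a set $A$ is $\ind_A$, and $e_1,\dots,e_d$ is the standard basis of $\R^d$.

\begin{definition}\label{def}
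A \emph{copy} of $T\subset\R$ in $\R^d$ is a set $\{x+te_i;\ t\in T\}$, where $x\in\R^d$ and $1\le i\le d$. A copy of $V\subset\Z$ in $\Z^d$ is defined in the same way, with $x\in\Z^d$. We say that $T$ (or $V$) \emph{tiles} a set if that set is a disjoint union of its copies.
\end{definition}

The papers quoted below allow all isometric copies. A tiling in the sense of Definition~\ref{def} is therefore a tiling in their sense as well.

It is enough to work in $\R^d$. Indeed, let $V\subset\Z$ have genus $g$. Then $T=V+[0,1)$ is a $(g+1)$-interval set. For $x\in\R$ and $z\in\Z$ we have $z\in x+T$ if and only if $\lfloor z-x\rfloor\in V$, so $(x+T)\cap\Z=\lceil x\rceil+V$. Hence each copy of $T$ in $\R^d$ either misses $\Z^d$ or meets it in a copy of $V$. This gives:

\begin{theorem}\label{discrete}
If $V+[0,1)$ tiles $\R^d$, then $V$ tiles $\Z^d$.
\end{theorem}

Our aim is to show that all $n$-interval sets tile one and the same space $\R^{d(n)}$. Consequently all tiles of genus $g$ tile $\Z^{d(g+1)}$, which answers a question of Cambie \cite{C}.

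Section II describes the question and the earlier work on it. Section III contains the construction. Its starting point is the method of Horak and AlBdaiwi \cite{HA}, going back to Stein \cite{St}, in which a tiling is pulled back along a group homomorphism. As in \cite{HA}, we replace the discrete tile by a solid one so that non-integer shifts become available. Our homomorphism takes values in $\R$, and this allows us to use dilations of the tile by arbitrary positive real factors. The problem is thereby reduced to writing an interval as a signed sum of boundedly many dilates of bounded length. In Section IV we prove that this is always possible and deduce the main results. Section V shows that the dimension must grow with the genus, and that the result does not extend to planar tiles.

\section{Chalcraft's conjecture and its extensions}

Chalcraft conjectured that every finite non-empty subset of $\Z^k$ tiles $\Z^d$ for some $d$. This was proved by Gruslys, Leader and Tan \cite{GLT}. For $V\subset\{1,\dots,L\}$ their proof gives $d=\exp(O((\log L)^2))$. They expected the diameter of the tile to be irrelevant.

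\begin{conjecture}\label{conj}
\cite[Conjecture 20]{GLT} For each $t$ there is $d$ such that every tile $V\subset\Z$ with $|V|\le t$ tiles $\Z^d$.
\end{conjecture}

They also asked for the least dimension tiled by an interval with its central point removed. Metrebian \cite{M} showed that all such tiles tile $\Z^4$, however long they are. Cambie \cite{C} then proved that punctured intervals tile $\Z^3$. These tiles have unbounded size but only one hole, which led him to the following extension of Conjecture~\ref{conj}.

\begin{question}\label{ques}
\cite{C} Is there, for each $g$, a number $d$ such that every tile $V\subset\Z$ of genus $g$ tiles $\Z^d$?
\end{question}

A tile with $t$ points has genus less than $t$, so a positive answer implies Conjecture~\ref{conj}. The question asks for considerably more, since the runs may be arbitrarily long and their lengths unrelated. We are not aware of an earlier answer even for $g=1$, that is, for two runs of arbitrary lengths separated by an arbitrary hole.

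The method of \cite{GLT} was put in an abstract form by Gruslys, Leader and Tomon \cite{GLTo}. They consider a family of subsets of a finite set $S$. Suppose that some multiset of its members covers each point exactly $r$ times, and another covers each point $1\pmod r$ times. They prove that some power of $S$ can then be partitioned into copies of members of the family. For translates of a tile $V$ the natural value is $r=|V|$, which is unbounded in Question~\ref{ques}. We will use a variant of their argument, applied to a family built from dilates of the tile.

\section{Tilings of $\R^d$ by homomorphisms}

It is shown in \cite{HA} that a finite set $V\subset\Z^k$ admits a lattice tiling of $\Z^k$ exactly when some homomorphism from $\Z^k$ to an Abelian group of order $|V|$ is bijective on $V$. The freedom in that construction lies in the choice of the images of $e_1,\dots,e_k$. We use the same freedom to give each coordinate direction its own scale.

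\begin{theorem}\label{hom}
Let $\lambda_1,\dots,\lambda_k>0$, and let $\phi:\R^k\to\R$ be the homomorphism $\phi(x)=\lambda_1x_1+\dots+\lambda_kx_k$. Suppose that, for some $j$, the set $P\subset\R$ is a disjoint union of translates of $\lambda_jT$. Then $T$ tiles $\phi^{-1}(P)$.
\end{theorem}

\begin{IEEEproof}
The restriction of $\phi$ to a line parallel to $e_j$ is an affine bijection onto $\R$ with slope $\lambda_j$. So the preimage of a translate of $\lambda_jT$ meets each such line in a copy of $T$.
\end{IEEEproof}

Here is an example. Let $\lambda>0$ and $T=[0,1)\cup[1+\lambda,1+\lambda+\lambda^2)$. The sets $T$ and $\lambda T+1$ partition an interval. Repeating this interval, we split $\R$ into a disjoint union of translates of $T$ and a disjoint union of translates of $\lambda T$. Theorem~\ref{hom} with $\phi(x)=x_1+\lambda x_2$ shows that $T$ tiles $\R^2$.

For a general tile we will have to subtract dilates as well as add them. The next theorem removes the negative signs at the cost of raising the dimension. Its proof adapts the corner construction of \cite{GLT,GLTo}. A single signed identity takes the place of the two coverings used in \cite{GLTo}. What matters for us is that the exponent does not depend on $S$, which may be infinite.

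Let $\mathcal F$ be a family of subsets of a set $S$. An \emph{$\mathcal F$-bar} in $S^m$ is a product of $m$ sets, one of which belongs to $\mathcal F$ while the others are singletons. A subset of $S^m$ is \emph{$\mathcal F$-good} if it is a disjoint union of $\mathcal F$-bars. The product of an $\mathcal F$-good set with any set is again $\mathcal F$-good.

\begin{theorem}\label{signed}
Let $\mathcal F=\{A_1,\dots,A_M\}$ be a family of not necessarily distinct subsets of $S$. Suppose that
\begin{equation}\label{eq:one}
\sum_{j=1}^M\sigma_j\ind_{A_j}=\ind_S
\end{equation}
for some signs $\sigma_j=\pm1$. Then $S^m$ is $\mathcal F$-good for $m=M^M$.
\end{theorem}

\begin{IEEEproof}
The main step is the following statement.

\textit{Lemma.} Let $X,Y\subset S$ and $U=X\cup Y$. Then $S\times U^M$ is $(\mathcal F\cup\{X,Y\})$-good.

To prove it, put $X'=U\setminus X$ and $Y'=U\setminus Y$. Then $X$ is the disjoint union of $Y'$ and $X\cap Y$, and $Y$ is the disjoint union of $X'$ and $X\cap Y$. We note first:

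$(*)$ If $P\subset U^r$ is a product of $r$ sets, each equal to $X'$ or $Y'$, then $U^r\setminus P$ is $\{X,Y\}$-good.

Indeed, classify the points of $U^r\setminus P$ by the first coordinate that lies outside the corresponding factor of $P$. Each class is a product having $X$ or $Y$ as a factor.

For $1\le i\le M$ define
\[
E_i=U^{i-1}\times X\times (X')^{M-i},\qquad
C_i=(X')^{i-1}\times Y'\times (X')^{M-i},
\]
and put $C_0=(X')^M$. Then $C_i\subset E_i$ for $i\ge1$, and the sets $C_0,E_1,\dots,E_M$ partition $U^M$.

Number the sets $A_j$ so that $\sigma_j=-1$ exactly for $j\le p$. Remove from $S\times U^M$ the pairwise disjoint $\mathcal F$-good sets
\[
A_i\times(E_i\setminus C_i)\quad(1\le i\le p),\qquad A_j\times C_j\quad(p<j\le M).
\]
It suffices to show that, for each $s\in S$, the part of $U^M$ remaining above $s$ is $\{X,Y\}$-good. Put
\[
I=\{0\}\cup\{i;\ 1\le i\le p,\ s\in A_i\},\qquad J=\{j;\ p<j\le M,\ s\in A_j\}.
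\]
The remaining part is the disjoint union of the sets $C_i$ with $i\in I$, the sets $E_j\setminus C_j$ with $j\in J$, and the sets $E_l$ with $l\notin I\cup J$. Each $E_l$ is good.

By (\ref{eq:one}) we have $|I|=|J|$, so we can match $I$ with $J$. Let $i,j$ be a matched pair. As $i<j$, we can write $C_i=P\times(X')^{M-j+1}$, where $P\subset U^{j-1}$ is as in $(*)$. The set $C_i\cup(E_j\setminus C_j)$ equals $Q\times(X')^{M-j}$, where $Q$ is the disjoint union of
\[
\bigl(U^{j-1}\setminus(X')^{j-1}\bigr)\times Y',\qquad
(U^{j-1}\setminus P)\times(X\cap Y),\qquad
P\times Y.
\]
The first two sets are good by $(*)$, and the third has $Y$ as a factor. This proves the lemma.

Now put $U_r=A_1\cup\dots\cup A_r$. By (\ref{eq:one}), $U_M=S$. Define $m_M=1$ and $m_r=Mm_{r+1}+1$. We show by downward induction on $r$ that $S^{m_r}$ is $(\mathcal F\cup\{U_r\})$-good. For $r=M$ this is clear.

Let $r<M$, and partition $S^{m_{r+1}}$ into $(\mathcal F\cup\{U_{r+1}\})$-bars. This partitions $S^{m_r}$ into sets $S\times B_1\times\dots\times B_M$, where each $B_l$ is one of these bars. If some $B_l$ is an $\mathcal F$-bar, the product is $\mathcal F$-good. Otherwise the product is $S\times U_{r+1}^M$, apart from singleton factors, and we apply the lemma with $X=U_r$ and $Y=A_{r+1}$. This completes the induction.

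Finally, $U_1=A_1\in\mathcal F$ and $m_1=1+M+\dots+M^{M-1}\le M^M$.
\end{IEEEproof}

Together, the two theorems reduce our problem to an identity on the line.

\begin{definition}
An $n$-interval set $T$ of length $1$ is \emph{$N$-reducible} if there are $k\le N$, signs $\sigma_j=\pm1$, and real numbers $\tau_j$ and $0<\lambda_j\le N$ such that
\begin{equation}\label{eq:red}
\ind_{[0,1)}=\sum_{j=1}^k\sigma_j\ind_{\lambda_jT+\tau_j}.
\end{equation}
\end{definition}

\begin{corollary}\label{cor:red}
Let $N$ be a positive integer and $M=n^2N(2N+1)$. Every $N$-reducible $n$-interval set of length $1$ tiles $\R^d$ for $d=NM^M$.
\end{corollary}

\begin{IEEEproof}
Adding up all integer translates of (\ref{eq:red}), we get the locally finite sum
\[
\ind_{\R}=\sum_{j=1}^k\sigma_j\sum_{z\in\Z}\ind_{\lambda_jT+\tau_j+z}.
\]
Fix $j$. The translates with indices $z$ and $z'$ meet only if $z-z'\in\lambda_j(T-T)$. This set is a union of $n^2$ intervals, each of length at most $2N$. So it contains at most $c=n^2(2N+1)$ integers, one of which is $0$.

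We can therefore colour $\Z$ greedily with $c$ colours so that translates of the same colour are disjoint. Let $P_{j,l}$ be the union of the translates of colour $l$. With $\phi$ as in Theorem~\ref{hom}, put $A_{j,l}=\phi^{-1}(P_{j,l})$. Then $T$ tiles each of the $kc\le M$ sets $A_{j,l}$, and
\[
\sum_{j,l}\sigma_j\ind_{A_{j,l}}=\ind_{\R^k}.
\]
Apply Theorem~\ref{signed} with $S=\R^k$. Since $T$ tiles every bar, it tiles a space of dimension at most $NM^M$. It then tiles every space of higher dimension as well.
\end{IEEEproof}

\section{Tiles of bounded genus}

We now prove our main results. By Corollary~\ref{cor:red}, we have to find one $N$ that serves all $n$-interval sets of length $1$. The difficulty is uniformity, as some intervals and holes may be extremely short while other holes are extremely long. We treat all these scales at once by working in an ordered field that contains infinitely small and infinitely large elements.

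Let $K$ be an ordered field, and let $\Oo$ be the subring of those $x\in K$ for which $|x|$ is at most some integer. A positive element of $\Oo$ is a unit of $\Oo$ if and only if it is at least $1/q$ for some positive integer $q$. For $H\subset K$ put $H_+=\{h\in H;\ h\ge0\}$.

Let $G$ be an Abelian group. For $\Phi:K\to G$ write $\Delta_h\Phi(x)=\Phi(x+h)-\Phi(x)$. We call $\Phi$ \emph{$H$-invariant} if $\Delta_h\Phi=0$ for all $h\in H$. Since $\Delta_{-h}\Phi(x)=-\Delta_h\Phi(x-h)$, the signs of the steps do not affect whether an iterated difference vanishes identically. For functions of two variables we use the commuting operators
\[
D_{t,\mu}f(\tau,\lambda)=f(\tau-\mu t,\lambda+\mu)-f(\tau,\lambda).
\]
Removing the terms of a linear functional equation one at a time by such operators is a classical device, see Sz\'ekelyhidi \cite{Sz} and Sablik \cite{Sa}. In our equation the dilation factor is confined to $\Oo$, so this device only gives information about short steps. We therefore alternate it with merging terms.

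\begin{theorem}\label{fe}
Let $a_1<b_1<\dots<a_n<b_n$ be elements of $K$. Suppose that all $m_i=b_i-a_i$ belong to $\Oo$, and that at least one of them is a unit of $\Oo$. If $\Phi:K\to G$ satisfies
\begin{equation}\label{eq:fe}
\sum_{i=1}^n\bigl(\Phi(\tau+\lambda b_i)-\Phi(\tau+\lambda a_i)\bigr)=0
\qquad(\tau\in K,\ \lambda\in\Oo_+),
\end{equation}
then $\Phi$ is $\Oo$-invariant.
\end{theorem}

\begin{IEEEproof}
We first solve a linearized form of the equation.

\textit{Lemma.} Let $H$ be an ideal of $\Oo$. Let $c_1,\dots,c_r\in K$, and let $w_1,\dots,w_r$ be positive elements of $\Oo$, with $w_1$ a unit. Suppose that $F:K\times H\to G$ is additive in its second variable and that
\begin{equation}\label{eq:lin}
\sum_{i=1}^rF(\tau+\lambda c_i,\lambda w_i)=0\qquad(\tau\in K,\ \lambda\in H_+).
\end{equation}
Then $F=0$.

We prove the lemma by induction on $r$. If $r=1$, then $F$ vanishes on $K\times H_+$ because $w_1$ is a unit. By additivity it vanishes everywhere.

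Let $r\ge2$, and suppose that $F\ne0$. Renumber the terms $2,\dots,r$ so that $\delta=|c_2-c_1|$ is the smallest of the numbers $|c_i-c_1|$, $i\ge2$. Differences of $F$ will always be taken in the first variable. We claim that
\begin{equation}\label{eq:poly}
\Delta_{h_1}\cdots\Delta_{h_{2r-2}}F=0\qquad\text{for all }h_1,\dots,h_{2r-2}\in\delta H.
\end{equation}
This is trivial if $\delta=0$, so let $\delta>0$. Consider a function on $K\times H_+$ of the form
\[
f(\tau,\lambda)=E(\tau+\lambda c,\lambda w)+C(\tau+\lambda c),
\]
where $c\in K$, $w\in\Oo$, and $E$ is additive in its second variable. Let $t\in K$ and $\mu\in H_+$, and write $x=\tau+\lambda c$ and $h=\mu(c-t)$. Then
\[
D_{t,\mu}f(\tau,\lambda)=\Delta_hE(x,\lambda w)+\bigl(E(x+h,\mu w)+\Delta_hC(x)\bigr).
\]
So $D_{t,\mu}f$ has the same form as $f$, with $E$ replaced by $\Delta_hE$. If $t=c$, then $D_{t,\mu}f$ is a function of $x$ alone. Hence $D_{c,\nu}D_{c,\mu}f=0$ for all $\mu,\nu\in H_+$.

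Choose $\mu_i,\nu_i\in H_+$ and apply $\prod_{i=2}^rD_{c_i,\nu_i}D_{c_i,\mu_i}$ to (\ref{eq:lin}). All terms but the first disappear, and we are left with
\[
E(\tau+\lambda c_1,\lambda w_1)+C(\tau+\lambda c_1)=0,\qquad
E=\Bigl(\prod_{i=2}^r\Delta_{\nu_i(c_1-c_i)}\Delta_{\mu_i(c_1-c_i)}\Bigr)F,
\]
for some function $C$. Setting $\lambda=0$ gives $C=0$, and then $E=0$ by the case $r=1$. Since $\delta/|c_1-c_i|\in\Oo$, every element of $\delta H$ has the form $\pm\mu(c_1-c_i)$ with $\mu\in H_+$. This proves (\ref{eq:poly}).

Among the iterated differences of $F$ with steps in $\delta H$, including $F$ itself, choose a non-zero one $F'$ of the largest order. It exists by (\ref{eq:poly}). The function $F'$ is additive in its second variable and satisfies (\ref{eq:lin}). By maximality it is $\delta H$-invariant in its first variable. As $\lambda(c_2-c_1)\in\delta H$, the first two terms of (\ref{eq:lin}) for $F'$ combine into
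\[
F'\bigl(\tau+\lambda c_1,\lambda(w_1+w_2)\bigr).
\]
The element $w_1+w_2\ge w_1$ is a unit. By the induction hypothesis $F'=0$, a contradiction. The lemma is proved.

We now prove the theorem by induction on $n$. Let $t_1<\dots<t_{2n}$ be the endpoints $a_1,b_1,\dots,a_n,b_n$. Let $\varepsilon$ be the least distance between two consecutive endpoints. Then $\varepsilon\in\Oo$, and $H=\varepsilon\Oo$ is an ideal of $\Oo$.

\textit{Step 1: differences of $\Phi$ of order $2n-1$ with steps in $H$ vanish.} For any $\Psi:K\to G$, the operator $D_{t,\mu}$ maps $\Psi(\tau+\lambda s)$ to $(\Delta_{\mu(s-t)}\Psi)(\tau+\lambda s)$. Apply $\prod_{j<2n}D_{t_j,\mu_j}$, with $\mu_j\in\Oo_+$, to (\ref{eq:fe}). Only the term belonging to $t_{2n}$ survives. Setting $\lambda=0$ we obtain
\[
\Bigl(\prod_{j<2n}\Delta_{\mu_j(t_{2n}-t_j)}\Bigr)\Phi=0.
\]
Since $t_{2n}-t_j\ge\varepsilon$, every element of $H$ has the form $\pm\mu_j(t_{2n}-t_j)$ with $\mu_j\in\Oo_+$.

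\textit{Step 2: $\Phi$ is $H$-invariant.} Suppose not. By Step 1 there is a largest $q\ge1$ such that $\Delta_{h_1}\cdots\Delta_{h_q}\Phi\ne0$ for some $h_1,\dots,h_q\in H$. Put
\[
\Psi=\Delta_{h_2}\cdots\Delta_{h_q}\Phi,\qquad F(x,h)=\Delta_h\Psi(x)\quad(x\in K,\ h\in H).
\]
Then $F\ne0$. By the choice of $q$,
\[
F(x,h+h')-F(x,h)-F(x,h')=\Delta_h\Delta_{h'}\Psi(x)=0,
\]
so $F$ is additive in its second variable. The function $\Psi$ satisfies (\ref{eq:fe}). For $\lambda\in H_+$ we have $\lambda m_i\in H$, and this equation reads
\[
\sum_{i=1}^nF(\tau+\lambda a_i,\lambda m_i)=0.
\]
One of the $m_i$ is a unit, so the lemma gives $F=0$, a contradiction.

\textit{Step 3: removing two endpoints.} If $\varepsilon$ is a unit, then $H=\Oo$ and we are done. This covers the case $n=1$.

Otherwise take two consecutive endpoints at distance $\varepsilon$. Their terms in (\ref{eq:fe}) have opposite signs, and their arguments differ by $\lambda\varepsilon\in H$. By Step 2 these terms cancel, so (\ref{eq:fe}) remains true when the two endpoints are deleted. The deletion either removes an interval whose length is not a unit, or joins two neighbouring intervals across a hole of length $\varepsilon$. In both cases $n-1$ intervals remain, their lengths belong to $\Oo$, and one of these lengths is a unit. The induction hypothesis finishes the proof.
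\end{IEEEproof}

Next we return to the real line.

\begin{theorem}\label{uniform}
For each $n$ there is a positive integer $N$ such that every $n$-interval set of length $1$ is $N$-reducible.
\end{theorem}

\begin{IEEEproof}
Suppose that for each $N=1,2,\dots$ there is an $n$-interval set $T_N$ of length $1$ that is not $N$-reducible. Fix a non-principal ultrafilter $\mathcal U$ on the positive integers, and let $K$ be the corresponding ultrapower of $\R$. Thus $K$ is the ordered field of real sequences, two sequences being identified if they agree on a member of $\mathcal U$.

The endpoints of the sets $T_N$ define elements $a_1<b_1<\dots<a_n<b_n$ of $K$ with $\sum_i(b_i-a_i)=1$. All the lengths $b_i-a_i$ belong to $\Oo$. The largest is at least $1/n$, so it is a unit.

Let $\Z[K]$ be the free Abelian group on symbols $[x]$, $x\in K$. Let $G$ be its quotient by the subgroup generated by the elements
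\[
\sum_{i=1}^n\bigl([\tau+\lambda b_i]-[\tau+\lambda a_i]\bigr),\qquad\tau\in K,\ \lambda\in\Oo,\ \lambda>0.
\]
Let $\Phi(x)$ be the image of $[x]$ in $G$. Then $\Phi$ satisfies (\ref{eq:fe}), and Theorem~\ref{fe} gives $\Phi(1)=\Phi(0)$. This means that in $\Z[K]$ there is an identity
\begin{equation}\label{eq:formal}
[1]-[0]=\sum_{j=1}^k\sigma_j\sum_{i=1}^n\bigl([\tau_j+\lambda_jb_i]-[\tau_j+\lambda_ja_i]\bigr),
\end{equation}
where $k$ is finite, $\sigma_j=\pm1$, $\tau_j\in K$, and $0<\lambda_j\le L$ for some integer $L$.

Represent the $\tau_j$ and $\lambda_j$ by real sequences. The identity (\ref{eq:formal}) follows formally from finitely many equalities between the elements of $K$ that occur in it. These equalities and the inequalities $0<\lambda_j\le L$ hold for the $N$-th terms of the sequences whenever $N$ lies in a suitable member of $\mathcal U$. That member is infinite, so it contains some $N\ge\max(k,L)$.

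For this $N$, the identity (\ref{eq:formal}) holds in $\Z[\R]$, with the endpoints of $T_N$ in place of $a_i,b_i$. Apply the homomorphism that sends $[x]$ to $\ind_{(-\infty,x)}$. The result is an identity (\ref{eq:red}) for $T_N$. So $T_N$ is $N$-reducible, a contradiction.
\end{IEEEproof}

\begin{theorem}\label{main}
For each $n$ there is $d(n)$ such that every $n$-interval set tiles $\R^{d(n)}$.
\end{theorem}

\begin{IEEEproof}
Whether a set tiles $\R^d$ is unaffected by a positive dilation, so we may assume that its length is $1$. Now combine Theorem~\ref{uniform} with Corollary~\ref{cor:red}.
\end{IEEEproof}

By Theorem~\ref{discrete}, the answer to Question~\ref{ques} is positive.

\begin{corollary}\label{genus}
Every tile $V\subset\Z$ of genus $g$ tiles $\Z^{d(g+1)}$.
\end{corollary}

No reflections of the tile are used in these tilings. As noted in Section II, Corollary~\ref{genus} also implies Conjecture~\ref{conj}.

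\section{Lower bounds on the dimension}

In this section all isometric copies of a tile are allowed. Let $f(g)$ be the least $d$ such that every tile in $\Z$ of genus $g$ tiles $\Z^d$. It is finite by Corollary~\ref{genus}. Tiles that need a large dimension were given in \cite{GLT}, and lower bounds are also studied in \cite{C}. The density argument of \cite{GLT} shows two limits of our result.

\begin{theorem}
(i) For each $g$ we have $f(g)\ge(g+1)/2$.

(ii) If the cross $X_L=\{(x,0),(0,x);\ x\in\Z,\ |x|\le L\}$, $L\ge1$, tiles $\Z^d$, then $\binom d2\ge(L+1)^2/(4L+1)$.
\end{theorem}

\begin{IEEEproof}
(i) For $L\ge2$ let
\[
V=\{0,1,\dots,L-1\}\cup\{jL-1;\ 2\le j\le g+1\}.
\]
This tile has genus $g$ and $L+g$ points. It contains two consecutive integers, so each of its isometric copies in $\Z^d$ is parallel to an axis and has one of at most $2d$ orientations.

The set $V-V$ contains every integer of absolute value less than $(g+1)L$. So disjoint copies with the same orientation on the same line are shifted by at least $(g+1)L$. Hence the copies with a given orientation cover a set of upper density at most $(L+g)/((g+1)L)$. For $d=f(g)$ this gives $2d(L+g)\ge(g+1)L$. Now let $L\to\infty$.

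(ii) An isometric copy of $X_L$ in $\Z^d$ is determined by its centre and a pair of axes. If $|u|,|v|\le L$, then $X_L$ and $X_L+(u,v)$ share the point $(u,0)$. So in a plane parallel to a given pair of axes, each $(L+1)\times(L+1)$ square contains at most one centre of a cross of the tiling lying in that plane. The crosses parallel to this pair of axes thus cover a set of upper density at most $(4L+1)/(L+1)^2$. There are $\binom d2$ pairs of axes.
\end{IEEEproof}

By (ii), Corollary~\ref{genus} has no analogue for tiles in $\Z^2$, even for unions of two segments without holes. By (i), $f(g)$ grows at least linearly. Our proof of Theorem~\ref{uniform} uses compactness and, as written, gives no explicit upper bound. We leave the order of growth of $f(g)$ open.

\end{document}
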